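# Connections and truncations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a connected complex reductive group. For every irregular part and every Poincaré rank, we find the optimal number of Laurent coefficients that determine the formal invariants of a $G$-connection. For $\mathrm{GL}_n$ we compute this number for each individual connection, as a distance in the building.

## 1. Introduction

A linear differential system over $\mathbb C((z))$ is classified by its irregular part and its formal monodromy. Both depend on only finitely many coefficients of the system, and the determinacy problem asks how many. The answer is the precision at which a system must be known before its formal solutions can be identified.

For a system of size $n$ and Poincaré rank $r$, Babbitt and Varadarajan [1] and Lutz and Schäfke [12] showed that $nr$ coefficients determine the irregular part. Fernandez Herrero [5] extended this to reductive groups, with the Coxeter number in place of $n$. These bounds concern the worst system of a given rank. The parallel question for $p$-divisible groups has a finer answer: Lau, Nicole and Vasiu [10] determined the largest isogeny cutoff in each isogeny class, and showed that it is attained when the $a$-number is one. To our knowledge, no such answer was available for connections.

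Our main theorem provides it for all reductive groups, both for the irregular part and for the whole semisimple part of the connection. The irregular part filters the root system by Levi subsystems, and the optimal order is an integral of Coxeter numbers along this filtration. It is attained whenever the leading coefficient is regular. The upper bound refines the reduction algorithm of [1, 5]. The lower bound rests on a transversality property of Saito's primitive derivation.

For $\mathrm{GL}_n$ we obtain the exact order for every system. It is found by rounding the distance from the underlying lattice to the set of lattices adapted to the Levelt–Turrittin decomposition. Two questions are not treated: such an individual formula for other groups, and the unipotent part of the monodromy in resonant cases, for which no bound depending only on the rank and the formal class exists in general.

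## 2. Connections

**2.1.** Let $K=\mathbb C((z))$ and $O=\mathbb C[[z]]$. Let $\bar K=\bigcup_m\mathbb C((z^{1/m}))$, with valuation $v$, valuation ring $\bar O$ and maximal ideal $\mathfrak m$. Put $\theta=z\,d/dz$. The automorphism $\tau:z^a\mapsto e^{2\pi ia}z^a$ of $\bar K$ has fixed field $K$. For a complex vector space $U$ we write $U(\mathfrak m)=U\otimes\mathfrak m$, and so on, and we extend $v$ to $U(\bar K)$.

Let $G\neq1$ be a connected reductive group over $\mathbb C$, with maximal torus $T$, roots $\Phi$ and Weyl group $W$. Lie algebras are written in gothic letters. The facts recalled in 2.2 and 2.3 are in [1, 5, 11].

**2.2.** A *connection* is an element $A\in\mathfrak g(\bar K)$, standing for the operator $\theta+A$. The gauge action of $G(\bar K)$ is
$$g\cdot A=\mathrm{Ad}(g)A-\theta(g)g^{-1}.$$
For a rational cocharacter $\lambda$, viewed as an element of $\mathfrak g$, we have $z^\lambda\cdot A=\mathrm{Ad}(z^\lambda)A-\lambda$. For rational $\rho\ge0$, we say that $A$ has *rank* $\le\rho$ if $v(A)\ge-\rho$. Its *leading coefficient* is then the coefficient of $z^{-\rho}$, which may be zero.

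Every connection is gauge equivalent to a canonical form $Q+S+E$. Here $Q\in\mathfrak t(\bar K)$ involves only negative powers of $z$, $S\in\mathfrak t$, and $E\in\mathfrak g$ is nilpotent and commutes with $Q$ and $S$. The pair $(Q,S)$ is unique up to $W$ and up to translation of $S$ by $X_*(T)\otimes\mathbb Q$. We call its class the *spectrum* of $A$, and the $W$-orbit of $Q$ the *irregular part*. We use the following standard property.

$(*)$ *If $A$ has rank $\le\rho$ with $\rho>0$ and leading coefficient $X$, then $Q$ has rank $\le\rho$, and its leading coefficient is conjugate to the semisimple part $X_s$.*

**2.3.** A connection has a unique Jordan decomposition $A=A_s+A_n$. Here $A_s$ is gauge equivalent to an element of $\mathfrak t(\bar K)$, and $A_n$ is nilpotent with $\theta A_n+[A_s,A_n]=0$. Existence follows from the canonical form, and uniqueness from Levelt's theorem in a faithful representation. By uniqueness, both parts are defined over $K$ if $A$ is.

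For $A\in\mathfrak g(K)$, let $n_{\rm irr}(A)$, $n_{\rm ss}(A)$ and $n_{\rm iso}(A)$ be the least integers $N$ such that, for every $A'\in A+z^N\mathfrak g(O)$, respectively:

1. $A'$ and $A$ have the same irregular part;
2. $A'_s$ and $A_s$ are equivalent under $G(K)$;
3. $A'$ and $A$ are equivalent under $G(K)$.

If $A_s$ has no nonzero nilpotent horizontal section in $\mathfrak g(K)$, then $n_{\rm iso}(A)=n_{\rm ss}(A)$. This covers irreducible systems, and all connections with $\alpha(Q)\ne0$ for every root $\alpha$. By contrast, the trivial system written as $\mathrm{diag}(j,0)$, with $j\ge1$ an integer, has $n_{\rm ss}=1$ and $n_{\rm iso}>j$.

**2.4.** Let $Q$ be an irregular part of rank $\le\rho$. For $\alpha\in\Phi$, let $s_\alpha$ be the pole order of $\alpha(Q)$, with $s_\alpha=0$ if $\alpha(Q)=0$. For $t>0$, the set
$$\Phi_t=\{\alpha\in\Phi:s_\alpha<t\}$$
is a Levi subsystem. Let $h_\alpha(t)$ be the Coxeter number of the irreducible component of $\Phi_t$ containing $\alpha$, and put $h_\alpha(t)=1$ if $\alpha\notin\Phi_t$. We define the rational number
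$$e_G(Q,\rho)=\max_{\alpha\in\Phi}\int_0^\rho\bigl(h_\alpha(t)-1\bigr)\,dt,$$
with $e_G=0$ for a torus. Three rules follow directly from the definition.

(a) $e_G(Q,\rho)$ is the maximum of the corresponding numbers for the simple factors of $G$.

(b) Suppose $G$ is semisimple and all its simple factors have Coxeter number $h$. If $Q$ has rank $\le\rho-\delta$, with $0\le\delta\le\rho$, then $e_G(Q,\rho)=e_G(Q,\rho-\delta)+(h-1)\delta$.

(c) If $\rho>0$ and $L$ is the centralizer of the leading coefficient of $Q$, then $e_G(Q,\rho)=e_L(Q,\rho)$.

**2.5.** We shall work over $\bar K$ while keeping track of descent to $K$. Let $\gamma\in G(\mathbb C)$ have finite order. An element $A\in\mathfrak g(\bar K)$ is *$\gamma$-rational* if $\mathrm{Ad}(\gamma)\tau(A)=A$. Equivalently, $\gamma$ acts on its coefficient of $z^a$ by $e^{-2\pi ia}$, for every $a$.

Put $g*\gamma=g\gamma\tau(g)^{-1}$. If this is again an element of finite order in $G(\mathbb C)$, then $g$ takes $\gamma$-rational connections to $(g*\gamma)$-rational ones. There are two basic cases:

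- if $U\in\mathfrak g(\mathfrak m)$ is $\gamma$-rational, then $\exp(U)*\gamma=\gamma$;
- if $\gamma$ fixes the rational cocharacter $\lambda$, then $z^\lambda*\gamma=\gamma\exp(-2\pi i\lambda)$.

Let $H\subset G$ be a connected reductive subgroup normalized by $\gamma$, and let $\varepsilon\ge0$ be rational. We call two $\gamma$-rational connections $A,A'\in\mathfrak h(\bar K)$ *$\varepsilon$-close* if there are $g,g'\in H(\bar K)$ such that $g*\gamma=g'*\gamma$ has finite order in $G(\mathbb C)$ and
$$g\cdot A=Q+C,\qquad g'\cdot A'=Q+C',\qquad C,C'\in\mathfrak h_Q(\bar O),\qquad v(C-C')\ge\varepsilon .$$
Here $Q$ is a sum of negative powers of $z$ with commuting semisimple coefficients, and $\mathfrak h_Q$ is the centralizer of these coefficients.

**Lemma 1.** *Let $A,A'\in\mathfrak g(K)$ be $\varepsilon$-close, with $H=G$ and $\gamma=1$. Then they have the same irregular part. If $\varepsilon>0$, their semisimple parts are equivalent under $G(K)$.*

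*Proof.* Put $\gamma_1=g*1$. It normalizes $\mathfrak g_Q$ and fixes both terms of the Jordan decomposition $C(0)=S+E$.

For $a>0$ and $U\in\mathfrak g_Q$, the gauge $\exp(z^aU)$ adds $-(a+\mathrm{ad}\,C(0))U$ to the coefficient of $z^a$ and leaves the earlier coefficients unchanged. The operator $a+\mathrm{ad}\,C(0)$ commutes with $\gamma_1$ and is invertible on the image of $a+\mathrm{ad}\,S$. A convergent product of exponentials of $\gamma_1$-rational elements therefore takes $Q+C$ to
$$(Q+S)+\Bigl(E+\sum_{a>0}z^aE_a\Bigr),\qquad E_a\in\mathfrak g_Q,\quad [S,E_a]=-aE_a .$$
The second summand is nilpotent and horizontal for the first, so this is the Jordan decomposition. In particular the spectrum of $Q+C$ is that of $Q+S$.

The same applies to $Q+C'$, with the same $S$ if $\varepsilon>0$. In that case, after modifying $g$ and $g'$, we have $g\cdot A_s=g'\cdot A'_s$ and still $g*1=g'*1$. The last equality says that $g'^{-1}g\in G(K)$. ∎

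## 3. Reductions

In this section $H\subset G$ is a connected reductive subgroup. The operations of 3.1 and 3.2 are those of [1, 5]. We record their effect on the difference of two connections, and their compatibility with descent.

**3.1.** The first operation loses no precision.

**Lemma 2.** *Let $A\in\mathfrak h(\bar K)$ have rank $\le\rho$, with $\rho>0$ and leading coefficient $X$. Let $\mathfrak h=\mathfrak s\oplus\mathfrak n$ with $\mathfrak n\subset[X,\mathfrak h]$, and let $\mathrm{pr}$ be the projection onto $\mathfrak s$.*

1. *There is $g\in H(\bar O)$, congruent to $1$ modulo $\mathfrak m$, with $g\cdot A\in z^{-\rho}(X+\mathfrak s(\mathfrak m))$.*
2. *If $A'\in A+z^N(Y+\mathfrak h(\mathfrak m))$ with $N>-\rho$ and $Y\in\mathfrak h$, there is $g'\in H(\bar O)$ with $g'\cdot A'\in g\cdot A+z^N(\mathrm{pr}\,Y+\mathfrak s(\mathfrak m))$.*
3. *If $\gamma$ normalizes $H$, $\mathfrak s$ and $\mathfrak n$, and $A,A'$ are $\gamma$-rational, we can arrange that $g*\gamma=g'*\gamma=\gamma$.*

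*Proof.* Let $a>0$. Since $\rho>0$, the gauge $\exp(z^aU)$ adds $[U,X]$ to the coefficient of $z^{a-\rho}$ and leaves the earlier ones unchanged. So we can remove the $\mathfrak n$-components of the successive coefficients. All exponents lie in a fixed $\frac1m\mathbb Z$, and the process converges. This proves (1).

We have $g\cdot A'\in g\cdot A+z^N(Y+\mathfrak h(\mathfrak m))$. Applying the same process to $g\cdot A'$, starting at $a=N+\rho$, proves (2).

For (3), note that $X$ and the coefficient to be removed are eigenvectors of $\gamma$. We may thus replace $U$ by its component of eigenvalue $e^{-2\pi ia}$. ∎

The lemma applies to $\mathfrak s=\ker\mathrm{ad}\,X_s$ and $\mathfrak n=[X_s,\mathfrak h]$. It then reduces $A$ and $A'$ to the Levi subgroup $Z_H(X_s)$. We call this *splitting*.

**3.2.** Suppose now that $H$ is semisimple, that its simple factors all have Coxeter number $h$, and that $X$ is nilpotent. Complete $X$ to an $\mathfrak{sl}_2$-triple $(X',2\lambda,X)$ with $[\lambda,X]=-X$, taking the zero triple if $X=0$. Put $\mathfrak s=\ker\mathrm{ad}\,X'$ and $\mathfrak n=[X,\mathfrak h]$. We need the following facts, see [8, 14].

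- We have $\mathfrak h=\mathfrak s\oplus\mathfrak n$, and $\mathfrak s=\bigoplus_{j\ge0}\mathfrak s_j$, where $\lambda$ has weight $j\in\frac12\mathbb Z$ on $\mathfrak s_j$.
- The weights of $\lambda$ on $\mathfrak h$ lie in $[1-h,h-1]$, because the labels of a weighted Dynkin diagram are at most $2$.
- A nilpotent element of $X+\mathfrak s$ other than $X$ has an orbit of larger dimension than $X$.

If $X$ is an eigenvector of $\gamma$, we can take $\lambda$ fixed by $\gamma$ and $X'$ an eigenvector. Indeed, the triples through $X$ form a torsor under a unipotent group, and a compatible action of a finite group on such a torsor has a fixed point.

By Lemma 2 we may assume $A=z^{-\rho}(X+\sum_jc_j)$ with $c_j\in\mathfrak s_j(\mathfrak m)$. For rational $\delta$ we have
$$z^{-\delta\lambda}\cdot A=z^{-\rho+\delta}\Bigl(X+\sum_jz^{-\delta(j+1)}c_j\Bigr)+\delta\lambda. \tag{3.1}$$
We call this gauge transformation *shearing* when
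$$\delta=\min\Bigl(\rho,\ \min_j\frac{v(c_j)}{j+1}\Bigr)>0. \tag{3.2}$$
The result has rank $\le\rho-\delta$. If $\delta<\rho$, its leading coefficient lies in $X+\mathfrak s$ and differs from $X$. Applied to two connections, this gauge lowers the valuation of their difference by at most $(h-1)\delta$.

### 3.3. Invariants

Let $\mathfrak h$ be simple. In this subsection, $\mathfrak t$ and $W$ denote its Cartan subalgebra and Weyl group. Let $\chi_1,\dots,\chi_\ell$ be homogeneous basic invariants, of degrees $d_1\le\dots\le d_{\ell-1}<d_\ell=h$.

If $X$ is regular nilpotent, $\mathfrak s$ has a basis $P_1,\dots,P_\ell$ of weights $d_j-1$. By Kostant's theorem [9], all elements of $X+\mathfrak s$ are regular, and the invariants can be chosen so that
$$\chi_j\Bigl(X+\sum_i c_iP_i\Bigr)=c_j. \tag{3.3}$$
In particular, $X$ is the only nilpotent element of $X+\mathfrak s$. The differential of $\chi_\ell$ at $X$ does not depend on the choice of invariants, up to a nonzero scalar.

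Let $a\in\mathfrak t$, with centralizer $L$. The map $\mathfrak t/W_L\to\mathfrak t/W$ is étale at the image $\bar a$ of $a$, so the $\chi_j$ are local coordinates at $\bar a$. A second system of coordinates consists of linear forms on the centre of $\mathfrak l$ together with basic invariants of its simple factors.

**Proposition 3.** *Let $\psi$ be the basic invariant of highest degree of a simple factor of $\mathfrak l$. Then $\partial\psi/\partial\chi_\ell\ne0$ at $\bar a$.*

*Proof.* We use Saito's primitive derivation $D=\partial/\partial\chi_\ell$ [13], through a matrix considered by Solomon and Terao [15].

Take orthonormal coordinates $x_i$ on $\mathfrak t$ and put $J=(\partial\chi_j/\partial x_i)_{i,j}$. Up to a scalar, $\det J$ is the product of the positive roots. The rational vector field $D$ is $W$-invariant, it lowers degrees by $h$, and $(\det J)D$ is polynomial. Put $M={}^tJ\,D(J)$. The entries of $M$ are $W$-invariant, and those of $(\det J)M$ are anti-invariant polynomials. Hence $M$ is polynomial. Its determinant is homogeneous of degree $2\sum(d_j-1)-\ell h=0$, so it is constant.

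Let $\xi$ be an eigenvector of a Coxeter element for the eigenvalue $e^{2\pi i/h}$. It is regular [8], and $\chi_j(\xi)=0$ exactly for $j<\ell$. The Euler field therefore equals $h\chi_\ell D$ at $\xi$, so that
$$D(J)=\frac{J\,\mathrm{diag}(d_j-1)}{h\chi_\ell}\quad\text{at }\xi .$$
Thus $\det M\ne0$, and
$$({}^tJ)^{-1}=D(J)\,M^{-1}\quad\text{with $M^{-1}$ polynomial.} \tag{3.4}$$
Evaluation at $\xi$ also shows that $(\det J)^2$, as a polynomial in $\chi_\ell$, has degree $\ell$ and a nonzero constant leading coefficient.

Choose a Puiseux arc $x(u)$ in $\mathfrak t$ with $x(0)=a$ and $\chi(x(u))=\chi(a)+(0,\dots,0,u)$. By the last remark, $\det J$ is not identically zero on it. Along the arc, $D=d/du$. The derivative of a Puiseux series of order $\ge0$ has order $>-1$. By (3.4), all entries of $J^{-1}$ therefore have order $>-1$.

Now $\mathrm{grad}\,\psi=Jb$, where $b=(\partial\psi/\partial\chi_j)_j$. The vector $b$ is nonzero at $u=0$, since $\psi$ belongs to a coordinate system. Hence
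$$\mathrm{ord}_u(\mathrm{grad}\,\psi)<1. \tag{3.5}$$

Let $h'=\deg\psi\ge2$. Along the arc, every basic invariant of the chosen simple factor lies in $u\mathbb C[[u]]$. Those other than $\psi$ have degree at most $h'-1$. If the proposition were false, $\psi$ would have order at least $2$. By homogeneity, the component of $x(u)$ in this factor would then have order at least
$$\min\Bigl(\frac2{h'},\frac1{h'-1}\Bigr)=\frac1{h'-1}.$$
But $\mathrm{grad}\,\psi$ is homogeneous of degree $h'-1$ in that component, so this contradicts (3.5). ∎

### 3.4. The main theorem

**Theorem 4.** *Let $r\ge1$ be an integer. Let $A\in z^{-r}\mathfrak g(O)$ have irregular part $Q$, and put $e=e_G(Q,r)$.*

1. *We have $n_{\rm irr}(A)\le\lceil e\rceil$ and $n_{\rm ss}(A)\le\lfloor e\rfloor+1$.*
2. *Both are equalities if the coefficient of $z^{-r}$ in $A$ is a regular element of $\mathfrak g$.*
3. *Some connection in $z^{-r}\mathfrak g(O)$ has irregular part $Q$ and regular leading coefficient. If the centre of $G$ is connected, it can be chosen in the $G(K)$-orbit of $A$.*

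*Proof.* Assertion (1) follows from Lemma 1 and the next lemma, applied with $\varepsilon=0$ and with $\varepsilon=\lfloor e\rfloor+1-e$.

**Lemma 5.** *Suppose $\gamma$ normalizes $H$. Let $A,A'\in\mathfrak h(\bar K)$ be $\gamma$-rational of rank $\le\rho$, and let $Q$ be the irregular part of $A$ relative to $H$. If $v(A-A')\ge e_H(Q,\rho)+\varepsilon$, then $A$ and $A'$ are $\varepsilon$-close.*

*Proof.* We use induction on $\dim H$. If $H$ is a torus or $\rho=0$, take $g=g'=1$.

Suppose $H$ is an almost direct product of two proper connected normal subgroups $H_1,H_2$ stable under $\gamma$. By 2.4(a), the induction hypothesis applies to the components in $\mathfrak h_1$. This replaces $\gamma$ by an element of $H_1(\mathbb C)\gamma$, which acts on $H_2$ as $\gamma$ does. We then apply the hypothesis to the components in $\mathfrak h_2$.

We may thus assume that $\rho>0$, that $H$ is semisimple, and that $\gamma$ permutes its simple factors transitively. These factors then have a common Coxeter number $h$. Since $v(A-A')\ge0$, the two connections have the same leading coefficient $X$.

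If $X$ is not nilpotent, splitting reduces both connections to the proper subgroup $Z_H(X_s)$ without lowering $v(A-A')$. We conclude by $(*)$, 2.4(c) and induction.

If $X$ is nilpotent, apply Lemma 2 as in 3.2, and then apply the shearing of $A$ to both connections. The valuation of their difference drops by at most $(h-1)\delta$. By 2.4(b), the new pair satisfies the hypothesis of the lemma with $\rho-\delta$ in place of $\rho$. Now either $\rho-\delta=0$, or the new leading coefficient is not nilpotent, or it is nilpotent with a larger orbit. After finitely many steps we reach a case already treated. ∎

For (2), we show that the losses allowed in this proof really occur. Say that an invariant of a family $(A_t)_{t\in\mathbb C}$ *varies* if it takes each value for at most countably many $t$. If the irregular part varies, so does the spectrum.

We shall use the following observation. Suppose the $A_t$ lie in a Levi subalgebra $\mathfrak l$, and the spectrum of their components in one simple factor of $\mathfrak l$ varies. Then their spectrum in the ambient group varies, since each ambient spectrum comes from finitely many $L$-spectra. The same holds for irregular parts.

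**Lemma 6.** *Let $\mathfrak h$ be simple. Let $A\in\mathfrak h(\bar K)$ have rank $\le\rho$ with $\rho>0$, regular nilpotent leading coefficient $X$ and irregular part $Q$. Let $Y\in\mathfrak h$ satisfy $(d\chi_\ell)_X(Y)\ne0$, and let*
$$A_t\in A+z^N\bigl(tY+\mathfrak h(\mathfrak m)\bigr)\quad(t\in\mathbb C),\qquad -\rho<N\le e_H(Q,\rho).$$
*Then the spectrum of $A_t$ varies. If $N<e_H(Q,\rho)$, its irregular part varies.*

*Proof.* We use induction on $\dim H$. The differentials of the $\chi_j$ at $X$ vanish on $[X,\mathfrak h]$. By Lemma 2 and (3.3), we may therefore assume
$$A=z^{-\rho}\Bigl(X+\sum_jc_jP_j\Bigr),\qquad A_t\in A+z^N\Bigl(t\sum_jy_jP_j+\mathfrak s(\mathfrak m)\Bigr),$$
with $c_j\in\mathfrak m$ and $y_\ell\ne0$. Rescale $t$ so that $y_\ell=1$. Let $\delta$ be given by (3.2) for $A$.

*First case: $N+\rho\le h\delta$.* Apply (3.1) with $\delta'=(N+\rho)/h$. Since $d_j<h$ for $j<\ell$, the connection $A_t$ becomes an element of
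$$z^{-\rho+\delta'}\bigl(X_1+tP_\ell+\mathfrak s(\mathfrak m)\bigr)+\delta'\lambda,$$
where $X_1\in X+\mathfrak s$ is independent of $t$.

If $\delta'<\rho$, the irregular parts are pairwise distinct, by $(*)$ and (3.3).

If $\delta'=\rho$, then $Q=0$ and $N=(h-1)\rho=e_H(Q,\rho)$. The connection now lies in $\mathfrak h(\bar O)$, with constant term $X_1+\rho\lambda+tP_\ell$. By weighted homogeneity and (3.3), the value of $\chi_\ell$ on this term is $t$ plus a constant. By the proof of Lemma 1, the spectrum determines the semisimple part of the constant term up to countably many conjugacy classes. Hence the spectrum varies.

*Second case: $N+\rho>h\delta$.* Put $s=\rho-\delta$ and $N_1=N-(h-1)\delta$. By 2.4(b),
$$-s<N_1\le e_H(Q,s),$$
and the second inequality is strict if $N<e_H(Q,\rho)$. In particular $s>0$.

After shearing, $A$ has rank $\le s$, and its leading coefficient $X_1\in X+\mathfrak s$ is regular and not nilpotent. Because $\delta>0$, only the highest weight survives in the leading term of the perturbation:
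$$A_t\in A+z^{N_1}\bigl(tP_\ell+\mathfrak h(\mathfrak m)\bigr).$$
Split to $L=Z_H(a)$, where $a$ is the semisimple part of $X_1$. This gives $A_t\in A+z^{N_1}(tY_1+\mathfrak l(\mathfrak m))$, with $Y_1\in\mathfrak l$ and $Y_1\equiv P_\ell$ modulo $[X_1,\mathfrak h]$. By (3.3),
$$(d\chi)_{X_1}(Y_1)=(0,\dots,0,1). \tag{3.6}$$

If $L$ is a torus, then $e_H(Q,s)=0$, and the conclusion holds because $Y_1\ne0$.

Otherwise, by 2.4(a) and (c), some simple factor $H'$ of $L$ attains the value $e_H(Q,s)$. The component of $X_1$ in $\mathfrak h'$ is regular nilpotent. By (3.6), the map $\mathfrak l\to\mathfrak t/W_L$ sends the tangent vector $Y_1$ at $X_1$ to $\partial/\partial\chi_\ell$ at $\bar a$. Proposition 3 then shows that the highest invariant of $\mathfrak h'$ has nonzero derivative along the component of $Y_1$. So the induction hypothesis applies to the components in $\mathfrak h'$, and the observation preceding the lemma concludes. ∎

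We can now prove (2). The numbers $n_{\rm irr}$ and $n_{\rm ss}$ are invariant under $G(O)$. Splitting with $\gamma=1$, we may assume $A\in\mathfrak l(K)$, where $L$ is the centralizer of the semisimple part of the leading coefficient.

If $L$ is a torus, then $e=0$. For $0\ne Y\in\mathfrak l$, the irregular part of $A+tz^{-1}Y$ varies, and so does the spectrum of $A+tY$.

Otherwise, choose a simple factor $H$ of $L$ attaining $e$. The component of $A$ in $\mathfrak h$ has regular nilpotent leading coefficient, so $e>0$ by $(*)$ and 2.4(b). Apply Lemma 6 to the components of $A+tz^NP_\ell$ in $\mathfrak h$. The choice $N=\lceil e\rceil-1$ gives $n_{\rm irr}(A)\ge\lceil e\rceil$. The choice $N=\lfloor e\rfloor$ gives $n_{\rm ss}(A)\ge\lfloor e\rfloor+1$.

It remains to prove (3). Suppose first that $G$ is adjoint. Frenkel and Zhu [6] proved that every connection over $K$ is $G(K)$-equivalent to an oper. This means an element $\sum\varphi_iX_i+b$, where the $X_i$ are the negative simple root vectors, $\varphi_i\in K^\times$, and $b$ lies in the positive Borel subalgebra over $K$. Using $T(K)$ and then the Drinfeld–Sokolov normal form [4], we bring it to $X+\sum c_jP_j$ with $c_j\in K$. Here the notation of 3.3 is used on each simple factor.

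Let $\rho$ be the maximum of $r$ and the numbers $-v(c_j)/d_j$. The gauge $z^{\rho\lambda}$ gives
$$z^{-\rho}\Bigl(X+\sum_jz^{\rho d_j}c_jP_j\Bigr)-\rho\lambda,$$
which has rank $\le\rho$ and regular leading coefficient. If $\rho>r$, this coefficient is not nilpotent, which contradicts $(*)$. So $\rho=r$, and $z^{r\lambda}\in G(K)$.

For general $G$, apply this to the component of $A$ in $[\mathfrak g,\mathfrak g]$ and keep the central component. If the centre is connected, the gauge transformation lifts to $G(K)$ by Hilbert's Theorem 90. The lift changes the central component only by logarithmic derivatives, which have valuation $\ge0$. This completes the proof of the theorem. ∎

### 3.5. Numerical estimates

Let $\mathfrak g$ be simple, and let $s$ be the pole order of $Q$, that is, the slope of the connection. Let $h'$ be the largest Coxeter number of a simple factor of a proper Levi subgroup, with $h'=1$ in rank one. By 2.4,
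$$(h-1)(r-s)\le e_G(Q,r)\le(h-1)r-(h-h')s .$$
The left-hand value is attained when $s_\alpha=s$ for all roots. For $E_8$, the right-hand value is $29r-12s$.

The truncation of $A$ modulo $z^N$ has $N+r$ coefficients. Theorem 4 therefore recovers the bound of [1, 5, 12], by which $hr$ coefficients determine the irregular part. It shows that one more coefficient determines the semisimple part over $K$. The case $Q=0$ shows that both uniform bounds are optimal for every simple $\mathfrak g$.

## 4. Example: $\mathrm{GL}_n$

Write $Q=\mathrm{diag}(q_1,\dots,q_n)$, and let $s_{ij}$ be the pole order of $q_i-q_j$. If $t>s_{ij}$, the root $\alpha=(i,j)$ has $h_\alpha(t)-1=\#\{k\ne i:s_{ik}<t\}$. For each $i$, choose $j\neq i$ with $s_{ij}$ minimal. We find
$$e(Q,r)=\max_i\sum_{j\ne i}(r-s_{ij}).$$
For this group we can also dispense with the regularity hypothesis and treat every connection exactly.

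The rational points of the building of $\mathrm{GL}_n$ over $\bar K$ are the $\bar O$-lattices in $\bar K^n$. We use the distance, invariant under homotheties, given by
$$\mathrm{dist}(\Lambda_1,\Lambda_2)=\min\{b-a:z^b\Lambda_1\subset\Lambda_2\subset z^a\Lambda_1\}.$$
Let $A\in\mathfrak{gl}_n(K)$ and $\nabla=\theta+A$. Let $\bar K^n=\bigoplus_qV_q$ be the Levelt–Turrittin decomposition, so that $\nabla-q$ is regular singular on $V_q$. Let $\pi_q$ be its projectors. The *skeleton* of $\nabla$ is the set of lattices $\bigoplus_q\Lambda_q$ with $\Lambda_q\subset V_q$ and $(\nabla-q)\Lambda_q\subset\Lambda_q$. The term, and the device of measuring lattices by their distance to such a subset of the building, are used for isocrystals by Cornut and Nicole [2].

Let $d(A)$ be the distance from $\Lambda=\bar O^n$ to the skeleton. The smallest lattice of the skeleton containing $\Lambda$ is
$$\Lambda^\sharp=\bigoplus_q\Lambda_q^\sharp,\qquad\Lambda_q^\sharp=\sum_{k\ge0}\bar O\,(\nabla-q)^k\pi_q(O^n).$$
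By Gérard and Levelt [7], the terms with $k<n$ suffice. The skeleton is stable under homotheties, so $d(A)$ is the least $d$ with $\Lambda^\sharp\subset z^{-d}\Lambda$.

**Theorem 7.** *For every $A\in\mathfrak{gl}_n(K)$,*
$$n_{\rm irr}(A)=\lceil d(A)\rceil\qquad\text{and}\qquad n_{\rm ss}(A)=\lfloor d(A)\rfloor+1 .$$

*Proof.* Put $d=d(A)$. All the objects above are defined over some $\mathbb C((z^{1/m}))$, and $\tau$ permutes the $\Lambda_q^\sharp$. Over this field, take a graded $\mathbb C$-linear section of $\Lambda^\sharp\to\Lambda^\sharp/\mathfrak m\Lambda^\sharp$, and average it so that it commutes with $\tau$. Let the columns of $g^{-1}$ be a graded basis of its image. Then $\gamma=g*1$ has finite order in $\mathrm{GL}_n(\mathbb C)$, and
$$v(g)\ge0,\qquad v(g^{-1})\ge-d,\qquad g\cdot A=Q+C,$$
where $C=(C_q)$ is block diagonal with entries in $\bar O$.

*Upper bounds.* Let $A'\in A+z^N\mathfrak{gl}_n(O)$ with $N\ge d$. Then $g\cdot A'$ differs from $Q+C$ by a term of valuation $\ge N-d$. Let $B$ be its off-diagonal part.

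There is a unique off-diagonal $U$ with $[Q,U]=B$. It is $\gamma$-rational, and $v(U)\ge v(B)+1/m$. The gauge $\exp(U)$ removes $B$. It introduces only terms of valuation $\ge v(B)+1/m$, because $(\mathrm{ad}\,U)^kQ=-(\mathrm{ad}\,U)^{k-1}B$. Iterating, we see that $A$ and $A'$ are $(N-d)$-close. Lemma 1 gives both upper bounds.

*A determinant.* Let $\mathcal F$ be the skew field of fractions of $\bar K[\Theta]$, where $\Theta f=f\Theta+\theta(f)$. Put $w(\sum f_k\Theta^k)=\min v(f_k)$. The associated graded ring is the domain $\bigoplus_{a\in\mathbb Q}z^a\mathbb C[\Theta]$. Hence $w$ extends to a valuation of $\mathcal F$, with residue field $\mathbb C(\Theta)$. Conjugation by $z^a$ acts on this field by $\Theta\mapsto\Theta-a$.

For $f\in\mathcal F^\times$, take the divisor on $\mathbb C$ of the residue of $z^{-w(f)}f$, and let $\mathrm{div}(f)$ be its image in the free abelian group $\mathbb Z[\mathbb C/\mathbb Q]$. Then $\Delta=(w,\mathrm{div})$ is a homomorphism from $\mathcal F^\times$ to an abelian group. It extends to $\mathrm{GL}_n(\mathcal F)$ through the Dieudonné determinant [3].

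Gauge transformations conjugate the matrix $\Theta+A-q$. Using a triangular canonical form with diagonal entries $q_i+c_i$, where $c_i\in\mathbb C$, we obtain
$$\Delta(\Theta+A-q)=\Bigl(\sum_{q_i\ne q}v(q_i-q),\ \sum_{q_i=q}[-c_i]\Bigr). \tag{4.1}$$
This depends only on the spectrum of $A$, and its first component only on the irregular part.

*Lower bounds.* By the minimality of $d$, there is a $q$ for which multiplication by $z^d$ induces a nonzero map
$$p:\Lambda^\sharp_q/\mathfrak m\Lambda^\sharp_q\to\Lambda/\mathfrak m\Lambda .$$
Let $\iota$ be the map in the opposite direction induced by $\pi_q$. Consider
$$R=(\Theta+A-q)^{-1}=g^{-1}(\Theta+Q-q+C)^{-1}g .$$
In the middle factor, the blocks indexed by $q'\ne q$ have positive valuation. The block indexed by $q$ is integral, with residue $(\Theta+C_q(0))^{-1}$. So $z^dR$ is integral, with residue
$$p\,(\Theta+C_q(0))^{-1}\iota=\sum_{k\ge0}(-1)^k\,p\,C_q(0)^k\iota\;\Theta^{-k-1}.$$
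By the definition of $\Lambda_q^\sharp$, the images of the maps $C_q(0)^k\iota$ span the source of $p$. This matrix is therefore nonzero. It vanishes at $\Theta=\infty$, so some entry $z^dR_{ij}$ has a nonconstant residue $\varphi\in\mathbb C(\Theta)$.

Let $B$ have $tz^N$ in position $(j,i)$ and zeros elsewhere, with $t\in\mathbb C^\times$ and $N\in\mathbb Z$. Since $\Theta+A+B-q=(1+BR)(\Theta+A-q)$, replacing $A$ by $A+B$ changes (4.1) by $\Delta(1+tz^NR_{ij})$.

If $N<d$, the first component of this change is $N-d\ne0$, so the irregular part changes.

If $N=d$, choose $c\in\mathbb C$ with $\varphi(c)\ne0$ that is not congruent modulo $\mathbb Q$ to a pole of $\varphi$. Take $t=-1/\varphi(c)$. Then $[c]$ occurs in the second component of the change, so the spectrum changes. These two cases give both lower bounds. ∎

**Remark 8.** The two theorems together locate the lattices of a given Poincaré rank in the building. Replacing $A$ by $mA(z^m)$ multiplies $r$, $e$ and $d$ by $m$, and a suitable $m$ makes $e$ and $d$ integers. For $A$ of rank $\le r$, with $r\ge1$, it follows that
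$$d(A)\le\max_i\sum_{j\ne i}(r-s_{ij}),$$
with equality when the leading coefficient has a cyclic vector. By Theorem 4(3), the right-hand side is thus the exact radius of the smallest neighbourhood of the skeleton containing all $O$-lattices of Poincaré rank $\le r$. For a regular singular connection it reduces to the bound $(n-1)r$ that follows from [7].
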